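\documentclass{article}

\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Redundant sets and distinguishing colorings\\ of graphs of maximum valence 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"uning, Imrich, Kloas, Schreiber and Tucker determined all connected graphs, finite or infinite, that have maximum valence 3 and distinguishing number 3. We give a short proof of their theorem. It rests on one greedy 2-coloring, whose root can be recognized because each of its vertices is fixed by every automorphism that fixes the others.
\end{abstract}

\section{Introduction}

A vertex coloring of a graph $G$ is \emph{distinguishing} if no automorphism other than the identity preserves it. The \emph{distinguishing number} $D(G)$ is the minimum number of colors in such a coloring, and $G$ is \emph{2-distinguishable} if $D(G)\le 2$. The terminology is that of Albertson and Collins \cite{AC96}; Babai \cite{B77} had studied such colorings of trees in 1977.

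Two lines of work lead to graphs of small maximum valence $\Delta(G)$. One is the bound $D(G)\le\Delta(G)+1$ for finite connected graphs \cite{CT06,KWZ06}, which improves to $\Delta(G)$ for infinite ones \cite{IKT07}. The other is Tucker's Infinite Motion Conjecture \cite{T11}, now a theorem of Babai \cite{B21}. Motivated by both, H\"uning, Imrich, Kloas, Schreiber and Tucker \cite{HIKST} settled the case $\Delta(G)=3$ completely. Our purpose is to give a simpler proof of their result.

Throughout, $G$ is a connected simple graph, finite or infinite, with $\Delta(G)=3$. An automorphism \emph{fixes} a set if it fixes each element, and \emph{preserves} the set if it maps it onto itself. We write $N(v)$ for the set of neighbors of $v$ and put $N[v]=N(v)\cup\{v\}$. Two vertices are \emph{twins} if the transposition that interchanges them is an automorphism.

The exceptional graphs of \cite{HIKST} involve three \emph{gadgets}. Each has two \emph{ports} $u,v$, and its other vertices are called \emph{inner}.
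\begin{itemize}
\item \emph{Type 1}: the 4-cycle $uxvy$.
\item \emph{Type 2}: the 4-cycle $uxvy$ with the chord $xy$.
\item \emph{Type 3}: a $K_{2,2}$ with parts $\{x,y\}$ and $\{z,w\}$, together with the edges $ux,uy,vz,vw$.
\end{itemize}
Let $T_n$ be the finite tree whose vertices have valence 1 or 3 and whose leaves all lie at distance $n$ from one vertex. For $n>1$, join every two leaves of $T_n$ that have a common neighbor by an edge to get $S_n$, or make them the ports of a gadget of type $i$ to get $R^i_n$.

A recursive description will be convenient. A \emph{bud} is one of five rooted graphs: a single vertex, a triangle, or a gadget with a new root joined to both ports. A \emph{tower} is either a bud or a new root joined to the roots of two copies of one tower. A \emph{tripod} is a new vertex joined to the roots of three copies of one tower. Thus the tripods are $K_{1,3}=T_1$ and the graphs $T_n,S_n,R^1_n,R^2_n,R^3_n$ with $n>1$.

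\begin{theorem}[Main Theorem, \cite{HIKST}]\label{thm:main}
A finite or infinite connected graph $G$ of maximum valence 3 has $D(G)=3$ exactly when it is $K_{1,3}$, $K_{2,3}$, the cube $Q$, the Petersen graph $P$, or one of $T_n,S_n,R^1_n,R^2_n,R^3_n$ with $n>1$. Moreover, $D(G)\le2$ for all other such graphs except $K_4$ and $K_{3,3}$.
\end{theorem}

The only earlier proof of the whole theorem that we know is the original one. In its arXiv version, a coloring is built sphere by sphere around a black root, and the root is found again by means of black vertices whose neighbors are all black. The argument then divides according to the group that a vertex stabilizer induces on the neighbors, with several reductions to other graphs. It ends with the edge transitive graphs of girth at most 5, which are listed, and with separate arguments for girth 6 and for larger girth. For infinite graphs, Lehner, Pil\'sniak and Stawiski \cite{LPS} later gave a short proof that $D(G)\le\Delta(G)-1$ for every maximum valence at least 3, using a greedy coloring rooted at a ray.

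From \cite{HIKST} we keep two ideas: to extend a coloring outward from a black root, and to build a root from a shortest cycle and some of its neighbors. What changes is the way the root is recognized. Outside the root we use black only on a vertex that can still move when the root and all earlier vertices are fixed. These vertices form what is called an irredundant sequence in the theory of bases of permutation groups \cite{CF95}. A \emph{redundant} root therefore stands out, whatever its shape. With this freedom we need no analysis of vertex stabilizers, no reduction to other graphs and no list of symmetric graphs. A single root handles every girth from 4 on, and $Q$ and $P$ appear as the graphs in which it always fails.

Section 2 records some corollaries and computes $D(G)$ for the exceptions. It is the only place where outside facts are used. Section 3 contains the coloring. Section 4 treats leaves, buds and trees, Section 5 treats twins and triangles, and Section 6 treats all remaining graphs. Section 7 poses two questions.

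\section{Corollaries and exceptions}

The following consequences, noted in \cite{HIKST}, can be read off the Main Theorem.

\begin{corollary}\label{cor:inf}
If $G$ is infinite, then $D(G)\le 2$.
\end{corollary}

\begin{corollary}
If $G$ has no twins, then $D(G)\le2$ unless $G$ is $Q$ or $P$.
\end{corollary}

We turn to the easy direction of the theorem. Call a coloring of a rooted graph \emph{rigid} if only the identity fixes the root and preserves the colors. Call a vertex of a finite graph \emph{central} if its deletion leaves no component with more than half of the vertices. Automorphisms preserve the set of central vertices.

\begin{lemma}\label{lem:tower}
Up to isomorphism, a tower $H$ has exactly two rigid 2-colorings, one for each color of the root. Each extends to a rigid 2-coloring of the tower formed from two copies of $H$.
\end{lemma}

\begin{proof}
The first claim is clear for a single vertex. In any other bud the root has two neighbors $u,v$, and the remaining vertices form pairs of twins. Each pair must receive both colors. Once it does, some automorphism fixes the root, interchanges $u$ and $v$, and preserves the colors of the remaining vertices. Hence the coloring is rigid exactly when $u$ and $v$ differ in color, and the color of the root then determines it up to isomorphism.

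A coloring of a larger tower is rigid exactly when its two subtowers carry non-isomorphic rigid colorings. Both claims follow by induction.
\end{proof}

\begin{proposition}\label{prop:values}
The tripods, $K_{2,3}$, $Q$ and $P$ have distinguishing number 3, whereas $K_4$ and $K_{3,3}$ need more than three colors.
\end{proposition}

\begin{proof}
A tripod has a unique central vertex, so a coloring is distinguishing exactly when the three towers at that vertex are colored rigidly and pairwise non-isomorphically. By Lemma~\ref{lem:tower}, two colors do not suffice. Three do, since we may recolor the three roots with different colors.

Twins need different colors. This settles $K_{2,3}$ and $K_4$. It also forces a distinguishing 3-coloring of $K_{3,3}$ to use all colors on each side, but then the sides can be interchanged.

For $Q$ we use the standard model with vertices $(i,\epsilon)$, where $1\le i\le4$ and $\epsilon\in\{0,1\}$, and with $(i,0)$ adjacent to $(j,1)$ for $i\ne j$. The automorphisms permute the indices $i$ and may also flip $\epsilon$. A coloring assigns an ordered pair of colors to each index. With two colors, either two indices have the same pair and can be transposed, or all four pairs occur and we can flip $\epsilon$ while transposing the two indices with mixed pairs. The pairs $(1,1),(2,2),(3,3),(1,2)$ give a distinguishing 3-coloring.

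For $P$ we repeat an argument that \cite{HIKST} credits to Lehner. The vertices of $P$ are the edges of $K_5$, and its automorphisms are those induced by $K_5$. A 2-coloring of $P$ is thus a graph on five vertices, and every such graph has a non-identity automorphism \cite{ER63}. For a distinguishing 3-coloring, make the edge $12$ red, the edges $23,34,45$ black, and the rest white.
\end{proof}

\section{Greedy 2-colorings rooted at a redundant set}

A set $Y$ of vertices \emph{determines} a vertex $x$ if every automorphism that fixes $Y$ also fixes $x$ (compare the determining sets of \cite{Bou06}). A finite set $R$ is \emph{redundant} if each $x\in R$ is determined by $R\setminus\{x\}$. Automorphisms map redundant sets to redundant sets.

\begin{lemma}\label{lem:greedy}
Let $X$ be a set of vertices and $v_1v_2$ an edge. Suppose that $v_1$ has at most two images under the automorphisms fixing $X$, and that $v_2$ has at most two images under those fixing $X\cup\{v_1\}$. Then $G$ has a 2-coloring in which $X$ is black and
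\begin{itemize}
\item[(a)] the identity is the only color-preserving automorphism that fixes $X$;
\item[(b)] every redundant set of black vertices lies in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $v_1,v_2$ to a breadth-first enumeration $v_1,v_2,v_3,\dots$ of all vertices, and let $A_i$ be the group of automorphisms fixing $X\cup\{v_1,\dots,v_{i-1}\}$. Put
\[
B=\{v_i : \text{some element of } A_i \text{ moves } v_i\}.
\]
Color $X\cup B$ black and all other vertices white.

The $A_i$-orbit of $v_i$ has at most two elements. For $i\le2$ this is the hypothesis. For $i>2$, the vertex $v_i$ has a neighbor among $v_1,\dots,v_{i-1}$, and that neighbor has another neighbor among them. Both are fixed by $A_i$, and the claim follows from $\Delta(G)=3$.

So if $v_i\in B$, its $A_i$-orbit is $\{v_i,v_k\}$ with $k>i$ and $v_k\notin X$. The subgroup $A_k$ of $A_i$ fixes $v_i$ and therefore $v_k$, so $v_k$ is white. Hence a color-preserving element of $A_i$ fixes $v_i$, whether or not $v_i\in B$. Now (a) follows by induction on $i$.

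If a black redundant set $R$ met $B$, let $v_i$ be the last vertex of $R\cap B$. Then $A_i$ would fix $R\setminus\{v_i\}$ and hence $v_i$, contrary to $v_i\in B$. This proves (b).
\end{proof}

An \emph{anchor} is a union $X$ of redundant sets that contains two adjacent vertices and is fixed by every automorphism that preserves it.

\begin{proposition}[Anchor]
If $G$ has an anchor $X$, then $D(G)\le2$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:greedy} with $v_1,v_2\in X$. By (b), $X$ is the union of all black redundant sets. A color-preserving automorphism therefore preserves $X$, so it fixes $X$, and by (a) it is the identity.
\end{proof}

Three simple observations complete our tools.

\begin{proposition}[Small Orbit]
Suppose a vertex $v$ has at most two images under the automorphisms of $G$, and either has valence 2 or determines one of its neighbors. Then $D(G)\le2$. In particular, $D(G)\le 2$ if $G$ has exactly one or two vertices of valence 2.
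\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:greedy}(a) with $X=\emptyset$ and $v_1=v$.
\end{proof}

\begin{proposition}[Pair]
Suppose two vertices $a,b$ determine each other, and $a$ determines a neighbor $a'\notin N[b]$. Then $D(G)\le2$.
\end{proposition}

\begin{proof}
The set $\{a,b,a'\}$ is redundant. It induces either a path with middle vertex $a$, or an edge and the isolated vertex $b$. An automorphism preserving it thus fixes $a$ or $b$, and hence all three vertices. So the set is an anchor.
\end{proof}

\begin{proposition}[Star]
If $v$ has no twin, then $N[v]$ is redundant.
\end{proposition}

\begin{proof}
Each neighbor of $v$ is determined by $v$ and the other neighbors. An automorphism fixing $N(v)$ maps $v$ to a vertex with the same neighbors, which can only be $v$.
\end{proof}

\section{Leaves and buds}

A \emph{branch} of $G$ is a finite component of $G-e$, where $e$ is a bridge, rooted at its endpoint of $e$. We say that $G$ \emph{has a bud} if some branch is a bud. In particular, a graph with a leaf has a bud.

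\begin{theorem}\label{thm:bud}
If $G$ has a bud, then $D(G)\le2$ or $G$ is a tripod.
\end{theorem}

\begin{proof}
Suppose that $D(G)>2$ and $G$ is not a tripod. Let $H$ be a branch that is a tower, with root $h$ and bridge $hq$. We show that $q$ is the root of a branch formed from $H$ and a second copy of $H$.

First, $h$ determines $q$. Otherwise an automorphism fixing $h$ maps $hq$ to a bridge of $H$. The root of a bud lies on no bridge of that bud, so $H$ is formed from two copies of a smaller tower. Then $G-H$ is a third copy, and $G$ is a tripod.

If $q$ also determines $h$, then $\{h,q\}$ is redundant. As it is not an anchor, some automorphism interchanges $h$ and $q$. Then $G$ consists of two copies of $H$ and the edge $hq$, its central vertices are $h$ and $q$, and Small Orbit gives $D(G)\le 2$.

So some automorphism fixes $q$ and moves $h$. It maps $H$ to a second branch $H'$ attached at $q$. If $q$ has valence 2, it is the only central vertex of $G$, and Small Orbit applies again. Hence $q$ has valence 3, and $H$, $H'$ and $q$ form the required branch.

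Starting from a bud, we obtain an infinite chain $H_0\subset H_1\subset\cdots$ of branches that are towers. Their union contains all neighbors of its vertices, so it is $G$. By Lemma~\ref{lem:tower} we can 2-color $G$ so that every $H_i$ is colored rigidly. Let $\phi$ be a color-preserving automorphism and $x$ a vertex, and choose $i$ with $x,\phi(x)\in H_i$. Two branches that meet are either nested or cover $G$, and $G$ is infinite. Since $H_i$ and $\phi(H_i)$ meet and have the same size, they coincide. Thus $\phi$ fixes the root of $H_i$, and rigidity gives $\phi(x)=x$. So $D(G)\le2$, a contradiction.
\end{proof}

The next statement is a special case of a theorem of Watkins and Zhou \cite{WZ07}. An anchor proves it directly.

\begin{theorem}\label{thm:tree}
If $G$ is a tree without leaves, then $D(G)\le2$.
\end{theorem}

\begin{proof}
Take a 2-way infinite path $W=\cdots r_{-1}r_0r_1\cdots$, and for $n\ge5$ put
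\[
X_n=\bigl(N[r_{-n}]\cup\dots\cup N[r_n]\bigr)\setminus\{r_0,r_1,r_3\}.
\]
As $G$ has no twins, the subsets $N[r_{-n}]$ and $N[r_n]$ of $X_n$ are redundant by Star. They contain $r_{-n-1}$ and $r_{n+1}$, which determine the path between them and hence every vertex of $X_n$. So $X_n$ is redundant.

Let $X$ be the union of the $X_n$. The smallest subtree containing $X$ is $W$ with some pendant edges. An automorphism preserving $X$ therefore preserves $W$ and $W\setminus X=\{r_0,r_1,r_3\}$. These three vertices have mutual distances $1,2,3$, so they are fixed, and with them $W$ and $X$. Thus $X$ is an anchor.
\end{proof}

\section{Twins and triangles}

Suppose some vertex has two twins. Then all permutations of these three vertices are automorphisms. So they are pairwise adjacent or pairwise non-adjacent, and any other vertex adjacent to one of them is adjacent to all three and to nothing else. It follows that $G$ is $K_4$, $K_{1,3}$, $K_{2,3}$ or $K_{3,3}$.

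In the next two lemmas we assume that $G$ is none of these four graphs. Then distinct pairs of twins are disjoint, and $\Delta(G)=3$ implies:
\begin{equation}\label{eq:twin}
\text{No vertex is a common neighbor of two different pairs of twins.}
\end{equation}
Hence an automorphism that fixes a common neighbor of twins $x,y$ preserves both $\{x,y\}$ and the set of their common neighbors.

\begin{lemma}\label{lem:gadget}
Suppose $G$ contains a gadget whose inner vertices are incident with no further edges. Then $D(G)\le2$ or $G$ has a bud.
\end{lemma}

\begin{proof}
The inner vertices form one or two pairs of twins. By \eqref{eq:twin}, an automorphism fixing one port preserves these pairs and fixes the other port. So the ports determine each other, and each determines its neighbor outside the gadget, if it has one. By Pair, we may assume that such a neighbor $h$ is adjacent to both ports. If $h$ exists and has valence 3, it is the root of a bud.

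Otherwise $G$ is the gadget alone, the gadget with an edge between its ports, or the gadget with a vertex $h$ of valence 2. Four of these nine possibilities are $C_4$, $K_{2,3}$, $K_4$ and $K_{3,3}$, which are excluded. In the other five there are exactly one or two vertices of valence 2, so Small Orbit applies.
\end{proof}

\begin{lemma}\label{lem:triple}
Let $T=\{a,b,c\}$ be a triangle, or the set of common neighbors of twins $x,y$. If no two vertices of $T$ are twins, then $D(G)\le2$.
\end{lemma}

\begin{proof}
Any two images of $T$ under automorphisms are equal or disjoint. In the second case this follows from \eqref{eq:twin}. In the first, another triangle meeting $T$ would share an edge with $T$, and the ends of that edge would be twins.

Each $t\in T$ has two neighbors in the triangle or in $\{x,y\}$, and at most one further neighbor $t'$. An automorphism fixing $t$ preserves $T$, and in the second case also $\{x,y\}$, so $t$ determines $t'$. As $T$ contains no pair of twins, the vertices $t'$ lie outside $T$, they are distinct, and at most one of them is missing. If $c'$ is missing, then $a$ and $b$ determine each other and Pair applies. So assume that all three exist, and put
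\[
X=\{a,b,a',c'\}.
\]
This set is redundant. Indeed, $a$ determines $a'$, and $\{a,b\}$ determines $c$ and hence $c'$. Since $a$ is the only neighbor of $a'$ in $T$, the set $\{b,a'\}$ determines $a$. Likewise $\{a,c'\}$ determines $c$ and hence $b$.

An automorphism that preserves both $X$ and $T$ fixes $X$, because $aa'$ is the only edge between $\{a,b\}$ and $\{a',c'\}$. One that preserves $X$ but not $T$ maps $\{a,b\}$ onto $\{a',c'\}$. So $X$ is an anchor unless $a'$ and $c'$ lie in one image of $T$.

If this happens for every labeling of $T$, then $T'=\{a',b',c'\}$ is an image of $T$. Thus $G$ consists of two triangles, or two copies of $K_{2,3}$, joined by the edges $aa',bb',cc'$, and every automorphism preserves or interchanges $T$ and $T'$. Color $a,b,a'$ and one vertex of each pair of twins black, and the rest white. A color-preserving automorphism preserves $T$ and $T'$, so it fixes $c$ and $a'$, and then all vertices.
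\end{proof}

\begin{theorem}\label{thm:twins}
If $G$ has twins or a triangle, then $D(G)\le2$, or $G$ has a bud, or $G$ is $K_{2,3}$, $K_{3,3}$ or $K_4$.
\end{theorem}

\begin{proof}
Since $K_{1,3}$ has a bud, we may assume that $G$ is none of the four graphs excluded above. If $G$ has a triangle but no twins, use Lemma~\ref{lem:triple}. Otherwise choose twins $x,y$ whose set $T$ of common neighbors is as small as possible. It is not empty.

If $|T|=1$, then $x,y$ are leaves or lie in a triangle that is a branch, so $G$ has a bud. If $|T|=2$, then $x,y$ are the inner vertices of a gadget of type 1 or 2, and Lemma~\ref{lem:gadget} applies. Finally, let $T=\{a,b,c\}$. By Lemma~\ref{lem:triple} we may assume that $a,b$ are twins. By the choice of $x,y$, the twins $a,b$ have a third common neighbor $d$ besides $x$ and $y$. Here $d\ne c$, since $c$ would otherwise have valence 4. So $x,y,a,b$ are the inner vertices of a gadget of type 3 with ports $c,d$, and Lemma~\ref{lem:gadget} applies again.
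\end{proof}

\section{Girth}

\begin{theorem}\label{thm:girth}
If $G$ has a cycle but neither twins nor triangles, then $D(G)\le2$ or $G$ is $Q$ or $P$.
\end{theorem}

\begin{proof}
Suppose $D(G)>2$. Let $C=c_1c_2\cdots c_g$ be a shortest cycle, with indices modulo $g$. It has no chord, and $g\ge4$. If $c_i$ has valence 3, let $c_i'$ be its neighbor outside $C$.

No vertex outside $C$ has two neighbors on $C$. Such a vertex would lie on a cycle of length at most $g/2+2$, which forces $g=4$ and makes the two neighbors twins. Hence the $c_i'$ are distinct, and
\begin{equation}\label{eq:cycle}
\text{any $g-1$ vertices of $C$ determine the remaining one.}
\end{equation}

Since $G\ne C$, some vertex of $C$ has valence 3. Let $c_1$ be any such vertex. Let $L$ be the path $c_1'c_1c_2\cdots c_{g-1}$, and let $X$ consist of the vertices of $L$ together with $c_2'$, if that vertex exists.

The set $X$ is redundant. Its subset $N[c_2]$ is redundant by Star. By \eqref{eq:cycle}, $X\setminus\{c_1'\}$ determines $c_g$ and hence $c_1'$. For $4\le i\le g-1$, the set $X\setminus\{c_i\}$ contains $c_1',c_1,c_2$, so it determines $c_g$, and then $c_i$ by \eqref{eq:cycle}.

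As $X$ is not an anchor, some automorphism $\phi$ preserves $X$ without fixing it. The edges within $X$ are those of $L$, the edge $c_2c_2'$ if $c_2'$ exists, and possibly $c_1'c_2'$ when $g=4$.

\medskip\noindent\emph{Case 1: $g=4$.}
If $c_2$ had valence 2, then $\phi$ would reverse $L$ and interchange $c_1$ and $c_2$, whose valences differ. So $c_2'$ exists. If it were not adjacent to $c_1'$, then $\phi$ would interchange $c_3$ and $c_2'$ and fix $c_1',c_1,c_2$, hence also $c_4$. But then $c_2'$ would be adjacent to both $c_2$ and $c_4$. So $c_2'$ is adjacent to $c_1'$. Repeating the argument with $c_2,c_3,c_4$ in the role of $c_1$, we find that all $c_i'$ exist and that $c_i'$ is adjacent to $c_{i+1}'$. Thus $G=Q$.

\medskip\noindent\emph{Case 2: $g\ge5$.}
If $c_2$ has valence 2, then $X$ induces $L$. Otherwise $X$ induces a tree made of three paths of lengths $1$, $2$ and $g-3$ starting at $c_2$, and this tree has a non-identity automorphism only for $g=5$. In either case $\phi$ reverses $L$, and if $g\ge 6$, then $c_2$ has valence 2.

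The vertex $\phi(c_g)$ lies outside $X$ and is adjacent to $\phi(c_1)=c_{g-2}$ and to $\phi(c_{g-1})=c_1'$. So $c_{g-2}'$ exists and is adjacent to $c_1'$. The cycle $c_1c_1'c_{g-2}'c_{g-2}c_{g-1}c_g$ now shows that $g\le6$.

If $g=6$, then $c_2$ and $c_3=\phi(c_2)$ have valence 2, while $c_1$ and $c_4$ have valence 3. So $c_2$ and $c_3$ determine each other, and $c_2$ determines $c_1$, which is impossible by Pair. Hence $g=5$, and $c_3'$ is adjacent to $c_1'$. Repeating the argument with $c_3,c_5,c_2,c_4$ in the role of $c_1$, we find that all $c_i'$ exist and that $c_i'$ is adjacent to $c_{i+2}'$. Thus $G=P$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $D(G)>2$. If $G$ has a bud, it is a tripod by Theorem~\ref{thm:bud}. Otherwise $G$ has no leaf, so it has a cycle by Theorem~\ref{thm:tree}. By Theorems~\ref{thm:twins} and~\ref{thm:girth} it is then $K_{2,3}$, $K_{3,3}$, $K_4$, $Q$ or $P$. By Proposition~\ref{prop:values}, all these graphs have distinguishing number 3, except $K_4$ and $K_{3,3}$, for which it is larger.
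\end{proof}

\section{Questions}

\paragraph{Question 1} (Higher Valence) Can redundant sets be used to find the connected graphs whose distinguishing number and maximum valence both equal $d$, for $d>3$?

This classification problem is posed in \cite{HIKST}. Such graphs are finite \cite{LPS}, and for $d=4$ none of them is vertex transitive \cite{LV}.

\paragraph{Question 2} (Lists) Does Corollary~\ref{cor:inf} remain true when each vertex must take its color from its own list of two colors?

For finite graphs, Lei, Wang and Zhao \cite{LWZ} have shown that lists never increase the distinguishing number, so the finite part of the Main Theorem carries over.

\end{document}
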